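\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ex}{\mathrm{ex}}

\title{The Tur\'an number of intersecting triangles for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The friendship graph $F_k$ is formed by $k$ triangles that share one vertex and are otherwise disjoint. Erd\H{o}s, F\"uredi, Gould and Gunderson [J. Combin. Theory Ser. B 64 (1995) 89--100] found its Tur\'an number $\ex(n,F_k)$ for $n\ge 50k^2$, and conjectured that their formula holds for all $n\ge 4k$. We determine $\ex(n,F_k)$ exactly for every $n$ and every $k$. This proves the conjecture, and shows that the Tur\'an number passes through three further regimes when $2k\le n<4k$. The same local argument gives an upper bound on the spectral radius of $F_k$-free graphs, which is attained when $k\ge 3$ is odd and $10k/3\le n\le 4k+1$.
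\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$ and a vertex $v$, the neighborhood and the degree of $v$ are $N(v)$ and $d(v)$. If $S\subseteq V(G)$, then $G[S]$ is the subgraph induced by $S$, and $d_S(v)=|N(v)\cap S|$. The number of edges and the matching number of $G$ are $e(G)$ and $\nu(G)$. The \emph{join} of two disjoint graphs is obtained by adding all edges between them.

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph of order $n$, and $\mathrm{Ex}(n,F)$ is the set of graphs attaining it. The first results of the subject, such as the theorem of Tur\'an \cite{Turan} on cliques and the theorem of Erd\H{o}s and Gallai \cite{EG} on matchings, hold for every $n$. Most later exact results for non-bipartite $F$ need $n$ to be much larger than $F$. When the two orders are comparable, several constructions compete, and far less is known. See Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} for disjoint triangles, and Kostochka, Peng and Zhang \cite{KPZ} for four disjoint cliques.

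\subsection{Background and motivation}

The \emph{$k$-fan}, or \emph{friendship graph}, $F_k$ is the join of a vertex and a matching with $k$ edges. Put
\[
f_k=\begin{cases} k^2-k, & \text{if $k$ is odd,}\\ k^2-\frac32k, & \text{if $k$ is even.}\end{cases}
\]

\begin{theorem}[Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG}]\label{thmEFGG}
If $k\ge1$ and $n\ge 50k^2$, then $\ex(n,F_k)=\lfloor n^2/4\rfloor+f_k$.
\end{theorem}

This theorem has served as a model for exact results on graphs without a color-critical edge. Chen, Gould, Pfender and Wei \cite{CGPW} extended it to the graph $F_{k,r}$ made of $k$ copies of $K_r$ with one common vertex: they showed that $\ex(n,F_{k,r})=\ex(n,K_r)+f_k$ for $r\ge3$ and $n\ge16k^3r^8$. The construction behind Theorem~\ref{thmEFGG} needs only about $4k$ vertices, and its authors expected this to be the true range.

\begin{conjecture}[Erd\H{o}s et al. \cite{EFGG}]\label{conj}
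Theorem~\ref{thmEFGG} holds for all $n\ge4k$.
\end{conjecture}

The case $k=1$ is Mantel's theorem, and the case $k=2$ is proved in \cite{EFGG}. To our knowledge the general case has remained open. We solve the Tur\'an problem for $F_k$ with no restriction on either parameter. Since $F_k$ has $2k+1$ vertices, only $n\ge 2k$ needs to be considered. Define
\[
g_k(n)=\max_{a\in\{0,1,\ldots,n\}}\left(a(n-a)+\min\left\{\left\lfloor\frac{(k-1)a}{2}\right\rfloor,\,f_k\right\}\right).
\]

\begin{theorem}[Main result]\label{main}
For all integers $k\ge1$ and $n\ge2k$,
\[
\ex(n,F_k)=\max\left\{\left\lfloor\frac{(2k-1)n}{2}\right\rfloor,\ g_k(n)\right\}.
\]
\end{theorem}

The first term comes from graphs of maximum degree $2k-1$. The second comes from joining an independent set to an $a$-vertex graph whose maximum degree and matching number are both less than $k$. Carrying out the maximization gives four regimes:
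\[
\ex(n,F_k)=O(k)+\begin{cases}
kn, & 2k\le n\le(\frac32+\sqrt2)k,\\
(2n+k)^2/16, & (\frac32+\sqrt2)k\le n\le\frac72k,\\
2kn-3k^2, & \frac72k\le n\le4k,\\
n^2/4+k^2, & n\ge4k.
\end{cases}
\]
In particular, Conjecture~\ref{conj} is true, and we obtain the exact threshold.

\begin{corollary}\label{cor}
Let $n_k=4k-1$ for odd $k$ and $n_k=4k-3$ for even $k$. Then
\[
\ex(n,F_k)=\lfloor n^2/4\rfloor+f_k\qquad\text{for all } n\ge n_k .
\]
If $k\ge3$, this equality fails for $n=n_k-1$.
\end{corollary}

Our proof uses no stability theorem. It applies the Tutte--Berge formula in every neighborhood and compares the resulting structures at different vertices. Matching theory in neighborhoods has been used before for Ramsey numbers of fans; see Chen, Yu and Zhao \cite{CYZ} and DeBiasio and Wimbish \cite{DW}. From \cite{EFGG} we take the reduction to graphs of large minimum degree and the use of Lemma~\ref{CH} below.

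\subsection{Spectral extremal problem}

Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix of $G$, and let $\ex_{sp}(n,F)$ be its maximum over the $F$-free graphs of order $n$. Cioab\u{a}, Feng, Tait and Zhang \cite{CFTZ} proved that, for fixed $k$ and large $n$, every graph attaining $\ex_{sp}(n,F_k)$ belongs to $\mathrm{Ex}(n,F_k)$. Zhai, Liu and Xue \cite{ZLX} then identified this graph. Desai, Kang, Li, Ni, Tait and Wang \cite{DKLNTW} proved the inclusion for $F_{k,r}$, and Wang, Kang and Xue \cite{WKX} proved it whenever the extremal graphs are Tur\'an graphs with boundedly many added edges.

The present work began with the question in \cite{DKLNTW} of how many vertices such results really require. For intersecting triangles, Theorem~\ref{main} settles the edge version of this question. On the spectral side we prove the following.

\begin{theorem}\label{spectral}
Let $k\ge3$ and $n\ge10k/3$. Every $F_k$-free graph $G$ of order $n$ satisfies
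\[
\lambda(G)\le\frac{k-1+\sqrt{(k-1)^2+4\lfloor n^2/4\rfloor}}{2}.
\]
Equality holds if and only if $G$ is the join of an independent set and a $(k-1)$-regular graph with matching number at most $k-1$, whose orders differ by at most one. In particular, the bound equals $\ex_{sp}(n,F_k)$ when $k$ is odd and $10k/3\le n\le4k+1$.
\end{theorem}

\section{Some Lemmas}

For $k=1$, Theorem~\ref{main} and Corollary~\ref{cor} reduce to Mantel's theorem. From now on we assume $k\ge2$ and write
\[
s=k-1 .
\]
Let $f(\nu,\Delta)$ be the largest size of a graph with matching number at most $\nu$ and maximum degree at most $\Delta$.

\begin{lemma}[Abbott--Hanson--Sauer \cite{AHS}, Chv\'atal--Hanson \cite{CH}]\label{CH}
$f(s,s)=f_k$.
\end{lemma}

Observe that $f_k\ge s^2$, and that $f_k\ge s^2+1$ if $s\ge2$. Adding $i$ disjoint stars $K_{1,s}$ to a graph shows that
\begin{equation}\label{stars}
f(s-i,s)\le f_k-si\qquad(0\le i\le s).
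\end{equation}

\begin{lemma}[Tutte--Berge formula, see \cite{LP}]\label{TB}
Every graph $H$ has a vertex set $S$ such that all components $C$ of $H-S$ have odd order and $\nu(H)=|S|+\sum_C(|C|-1)/2$.
\end{lemma}

The usual statement is $\nu(H)=\min_S\big(|S|+\sum_C\lfloor|C|/2\rfloor\big)$. A largest minimizing set $S$ leaves no even component, since moving a vertex of such a component into $S$ does not increase the expression.

By the \emph{components} of a set $X\subseteq V(G)$ we mean the vertex sets of the components of $G[X]$. When they all have odd order, we denote their number by $\kappa(X)$ and put
\[
\mu(X)=\sum_C\frac{|C|-1}{2},\qquad \alpha(X)=\sum_C\frac{|C|+1}{2}.
\]
Thus $|X|=\alpha(X)+\mu(X)=\kappa(X)+2\mu(X)$ and $\nu(G[X])\le\mu(X)$.

A graph is $F_k$-free exactly when every neighborhood has matching number at most $s$. Let $G$ be such a graph, of order $n$. By Lemma~\ref{TB}, for each vertex $z$ we may fix a set $X_z\subseteq N(z)$, with all components of odd order, such that
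\begin{equation}\label{budget}
t_z+\mu(X_z)\le s,\qquad\text{where } t_z=d(z)-|X_z|.
\end{equation}
It follows that
\begin{equation}\label{alphakappa}
\alpha(X_z)\ge d(z)-s\qquad\text{and}\qquad \kappa(X_z)\ge d(z)-2s+t_z .
\end{equation}
A vertex $y$ in a component $C$ of $X_z$ has no neighbor in $X_z\setminus C$, so
\begin{equation}\label{degree}
d(y)\le n-d(z)+t_z+|C|-1 .
\end{equation}
Hence a vertex of large degree has many neighbors of small degree.

\begin{lemma}\label{low}
Let $G$ be an $F_k$-free graph of order $n$, and let $z$ be a vertex of degree $d\ge2s+2$. There are an integer $\tau\in[0,s]$ and a set $R\subseteq N(z)$ such that every vertex of $R$ has degree at most $n-d+\tau$, and
\[
|R|=\begin{cases} d-s, & \text{if }\tau=s,\\ d-2s-1+\tau, & \text{if }\tau<s.\end{cases}
\]
\end{lemma}

\begin{proof}
For a component $C$ of $X_z$, put $\tau(C)=t_z+|C|-1$. There are at least two components by \eqref{alphakappa}, and any two satisfy $\tau(C)+\tau(C')\le2s$ by \eqref{budget}. So at most one component has $\tau(C)>s$. Let $R'$ be the union of the components with $\tau(C)\le s$, and let $\tau=\tau(C_0)$ be the largest value among them. The degree bound holds on $R'$ by \eqref{degree}, and
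\[
|R'|\ge(\kappa(X_z)-1)+(|C_0|-1)\ge d-2s-1+\tau .
\]
If $\tau=s$, no component is omitted, and this estimate improves by one. Take $R\subseteq R'$ of the required size.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $a_0=2k$ if $k$ is odd and $a_0=2k-1$ if $k$ is even, so that $f_k=\lfloor a_0s/2\rfloor$. Put
\[
\varphi_n(a)=a(n-a)+\frac{as}{2}.
\]
The expression maximized in $g_k(n)$ equals $\lfloor\varphi_n(a)\rfloor$ for $a\le a_0$, and $a(n-a)+f_k$ for $a\ge a_0$.

The argument has four parts.
\begin{itemize}
\item[$\spadesuit$] We give the constructions in Lemma~\ref{lower}. In Lemma~\ref{discharge}, a discharging argument yields an upper bound that matches them up to about $n=7k/2$.
\item[$\heartsuit$] For larger $n$, induction reduces the problem to graphs of large minimum degree. In a counterexample, we compare each set $X_z$ with the set $X_v$ of a vertex of maximum degree; see Lemmas~\ref{parameters} and \ref{meeting}.
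\item[$\clubsuit$] This produces two disjoint sets that span few edges. Lemmas~\ref{few} and \ref{many} count the edges of the graph in two ways, according to how many vertices of high degree lie outside these sets.
\item[$\diamondsuit$] Finally, we carry out the induction on $n$.
\end{itemize}

We shall use the standard fact that, for $m>d$, some graph of order $m$ and maximum degree at most $d$ has $\lfloor md/2\rfloor$ edges.

\begin{lemma}\label{lower}
If $n\ge2k$, then $\ex(n,F_k)\ge\max\{\lfloor(2k-1)n/2\rfloor,g_k(n)\}$. If $n\ge3k-1$, this maximum equals $g_k(n)$.
\end{lemma}

\begin{proof}
A graph of maximum degree at most $2k-1$ is $F_k$-free, which gives the first term.

The maximum defining $g_k(n)$ is attained at some $a\ge n/2\ge k$. There is an $a$-vertex graph $H$ with $\min\{\lfloor as/2\rfloor,f_k\}$ edges whose maximum degree and matching number are at most $s$. Indeed, for $a\le2k-1$ the matching condition is automatic; for $a=a_0=2k$ we take two disjoint copies of $K_k$; and for $a>a_0$ we add isolated vertices. Join $H$ to an independent set of size $n-a$. A vertex of the independent set has neighborhood $H$. For $y\in V(H)$, every edge inside $N(y)$ meets one of the at most $s$ neighbors of $y$ in $H$. Hence the join is $F_k$-free.

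If $n\ge3k-1=3s+2$, then $\varphi_n(2s+1)=(2s+1)(n-\frac32s-1)\ge(2s+1)n/2$. As $2s+1\le a_0$, the last assertion follows.
\end{proof}

\begin{lemma}\label{discharge}
Every $F_k$-free graph $G$ of order $n$ satisfies
\[
e(G)\le\max\left\{\frac{(2k-1)n}{2},\ \max_{a\in\{0,\ldots,n\}}\varphi_n(a)\right\}.
\]
\end{lemma}

\begin{proof}
Let $D_0=\frac2n\max_a\varphi_n(a)$ and $D=\max\{2s+1,D_0\}$. We must show that the average degree is at most $D$. Taking $a=\lceil n/2\rceil$ for a lower bound, and maximizing over real $a$ for an upper bound, we get
\begin{equation}\label{D0}
\frac{n+s}{2}\le D_0\le\frac{n+s}{2}+\frac{s^2}{8n}.
\end{equation}
Let $z$ be a vertex of degree $d>D$. Then $d\ge2s+2$ and $n\ge2s+3$. Take $\tau$ and $R$ from Lemma~\ref{low}, and put $c=|R|$ and $q=n-d+\tau$.

\medskip
\noindent{\bf Claim.} $D(c+q)\ge q(d+c)$.
\medskip

If $\tau=s$, then $c+q=n$ and $q(d+c)=2\varphi_n(q)$, so the claim holds. For $\tau<s$, it says that
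\[
\psi(\tau):=D(n-2s-1+2\tau)-(n-d+\tau)(2d-2s-1+\tau)
\]
is nonnegative. Since $\psi$ is concave, it suffices to check $\tau=0$ and $\tau=s-1$.

Write $x=n-d$ and $y=d-2s-1$, so that $\psi(0)=D(x+y)-x(2y+2s+1)$. If $x\le s$, then $D\ge2s+1$ gives $\psi(0)\ge0$. If $x\ge s+1$, we use $D\ge(n+s)/2=(x+y+3s+1)/2$. With $w=x-y$, this gives
\[
2\psi(0)\ge2sy-w(s+1-w).
\]
The subtracted term is positive only for $1\le w\le s$, and then it is at most $sy$, because $y=x-w\ge s+1-w$. Thus $\psi(0)\ge0$.

It remains to treat $\tau=s-1$ for $s\ge2$. Expanding, and then using \eqref{D0} and $n\ge2s+3$, we find
\[
\psi(s-1)=D(n-3)-2\varphi_n(n-d+s)+2n+s-2\ge2n+s-2-3D_0\ge\frac{5s}{16}-\frac12>0 .
\]
This proves the claim.

\medskip
The claim can be rewritten as $c(D-q)/q\ge d-D$; in particular, $q<D$. Give every vertex a charge equal to its degree. Let each vertex $y$ with $0<d(y)<D$ take $(D-d(y))/d(y)$ from each neighbor of degree greater than $D$. Such a vertex ends with charge at most $D$. A vertex of degree $d>D$ receives nothing, and loses at least $c(D-q)/q\ge d-D$ to its set $R$. So every final charge is at most $D$.
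\end{proof}

The main part of the proof is the following bound, which may be of independent interest.

\begin{theorem}\label{mindeg}
Let $\delta$ be an integer with $\delta\ge2k$ and $\delta>n/2$. If $G$ is an $F_k$-free graph of order $n$ with minimum degree at least $\delta$, then
\[
e(G)\le\delta(n-\delta)+f_k .
\]
\end{theorem}

Until the end of Lemma~\ref{many}, suppose that $G$ is a counterexample to Theorem~\ref{mindeg}. Put
\[
p=n-\delta,\qquad \sigma=\delta-p\ge1,\qquad \ell=\delta-2s\ge2 .
\]
Since $\delta(s-\ell/2)=2s^2-\ell^2/2$ and $f_k\ge s^2$, we have
\begin{equation}\label{excess}
2e(G)-2\delta p>2f_k>\delta\left(s-\frac{\ell}{2}\right).
\end{equation}
Let $v$ be a vertex of maximum degree, say $d(v)=\delta+\varepsilon$, and set
\[
B=X_v,\qquad A=V(G)\setminus B,\qquad t=t_v,\qquad \mu=\mu(B),\qquad \beta=p-|B| .
\]
The number $\beta$ may be negative. By \eqref{budget},
\begin{equation}\label{t}
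t=\varepsilon+\sigma+\beta\le s-\mu .
\end{equation}
Let $\delta+\gamma$ be the largest degree in $G$ of a vertex of $B$, so that $0\le\gamma\le\varepsilon$.

For a component $C$ of $B$, put $\rho(C)=\beta+|C|-1$, and let $\rho=\max_C\rho(C)$. Every vertex has at most $p$ non-neighbors, counting itself. Therefore
\begin{equation}\label{nonnbr}
\text{each $x\in C$ has at most $\rho(C)$ non-neighbors outside $(B\setminus C)\cup\{x\}$.}
\end{equation}
In particular, $\rho(C)\ge0$. The set $B$ has at least two components by \eqref{alphakappa}, and any two satisfy $\rho(C)+\rho(C')\le2(\beta+\mu)$. Hence
\begin{equation}\label{rho}
0\le\rho\le\min\{\beta+2\mu,\ 2(\beta+\mu)\}.
\end{equation}

\begin{lemma}\label{parameters}
We have $2(\beta+\mu)<\delta/2-\sigma$ and $\rho<\ell+2\gamma$.
\end{lemma}

\begin{proof}
As $n=2p+\sigma\le2\delta$, we have $2e(G)\le n(\delta+\varepsilon)\le2\delta p+\delta(\sigma+2\varepsilon)$. So $\sigma+2\varepsilon>s-\ell/2$ by \eqref{excess}, and \eqref{t} yields
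\[
2(\beta+\mu)\le2s-2\varepsilon-2\sigma<s+\frac{\ell}{2}-\sigma=\frac{\delta}{2}-\sigma .
\]

Next, summing degrees over $A$ and over $B$ gives
\[
2e(G)\le(\delta+\beta)(p-\beta+t)+(p-\beta)(\delta+\gamma).
\]
By \eqref{t}, this can be written as
\begin{equation}\label{twosides}
2e(G)-2\delta p\le\delta(t+\gamma-\beta)+\beta(\varepsilon-\gamma)-\sigma\gamma .
\end{equation}
Suppose that $\rho\ge\ell+2\gamma$. If $\beta\ge0$, then $\varepsilon\le s\le\delta/2$, so the right side of \eqref{twosides} is at most $\delta(t+\gamma-\beta/2)$; and \eqref{rho} gives $\gamma-\beta/2\le\mu-\ell/2$. If $\beta<0$, the right side is at most $\delta(t+\gamma-\beta)$; and \eqref{rho} gives $\gamma-\beta\le\mu-\ell/2$. In both cases
\[
2e(G)-2\delta p\le\delta(t+\mu-\ell/2)\le\delta(s-\ell/2),
\]
contrary to \eqref{excess}.
\end{proof}

The next lemma says that, for a vertex $z$ of high degree, the set $X_z$ either avoids $B$ or lies mostly inside it.

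\begin{lemma}\label{meeting}
Let $z$ be a vertex with $d(z)\ge\delta+\gamma$ and $X_z\cap B\ne\varnothing$. Then $z\notin B$. Moreover, there are sets $U\subseteq N(z)\cap A$ and $W\subseteq N(z)\cap B$, with no edge between them, such that
\[
|U|+|W|\ge d(z)-s\qquad\text{and}\qquad|U|\le\rho .
\]
\end{lemma}

\begin{proof}
Choose $x\in X_z\cap B$, and let $C$ and $K$ be the components of $B$ and of $X_z$ containing $x$. By \eqref{alphakappa}, $X_z$ has another component $K'$. Applying \eqref{degree} to a vertex of $K'$ gives
\[
t_z+|K'|-1\ge d(z)-p\ge\sigma+\gamma .
\]
Together with \eqref{alphakappa} and Lemma~\ref{parameters}, this shows that
\[
|X_z\setminus K|\ge(\kappa(X_z)-1)+(|K'|-1)\ge d(z)-2s-1+\sigma+\gamma\ge\ell+2\gamma>\rho .
\]
No vertex of $X_z\setminus K$ is adjacent to $x$. By \eqref{nonnbr}, some $x'\in X_z\setminus K$ lies in a component $C'\ne C$ of $B$. Since $z$ has neighbors in two components of $B$, we get $z\notin B$.

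The vertices $x$ and $x'$ lie in different components of $X_z$, so no vertex of $X_z$ is adjacent to both. Using \eqref{nonnbr} and Lemma~\ref{parameters} again,
\begin{equation}\label{XzA}
|X_z\cap A|\le\rho(C)+\rho(C')\le2(\beta+\mu)<\frac{\delta}{2}<d(z)-s .
\end{equation}
From each component $L$ of $X_z$, select the larger of $L\cap A$ and $L\cap B$. Let $U$ and $W$ consist of the selected vertices in $A$ and in $B$, respectively. There is no edge between them, and $|U|+|W|\ge\alpha(X_z)\ge d(z)-s$. By \eqref{XzA}, $W$ is nonempty. Applying \eqref{nonnbr} to a vertex of $W$ gives $|U|\le\rho$.
\end{proof}

By Lemma~\ref{meeting}, a vertex $z\in B$ of degree $\delta+\gamma$ satisfies $X_z\cap B=\varnothing$. Among all the sets $X_z$ disjoint from $B$, choose one with $\alpha(X_z)$ as large as possible, and call it $Y$. Put
\[
\mu'=\mu(Y)\le s,\qquad d_1=\alpha(B)+s,\qquad d_2=\alpha(Y)+s .
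\]
By \eqref{alphakappa}, every vertex has degree at most $d_1$, and $d_2\ge\delta+\gamma$. In particular, every vertex of $B$ has degree at most $d_2$. If $d(z)>d_2$, then $\alpha(X_z)>\alpha(Y)$, so $X_z$ meets $B$ and Lemma~\ref{meeting} applies to $z$. Define
\[
T=V(G)\setminus(B\cup Y),\qquad T^+=\{z\in T:d(z)>d_2\}.
\]
The first of our two counts is a version of the partition lemma of \cite{EFGG}, with degree bounds in place of its conditions on neighborhoods.

\begin{lemma}\label{few}
If $|T^+|+\mu'\le s$, then $e(G)\le\delta p+f_k$.
\end{lemma}

\begin{proof}
Choose $T_1$ with $T^+\subseteq T_1\subseteq T$, as large as possible subject to $|T_1|+\mu'\le s$. Set
\[
T_2=T\setminus T_1,\quad V_1=Y\cup T_1,\quad V_2=B\cup T_2,\quad i=s-\mu'-|T_1|,\quad j=s-\mu-|T_2| .
\]
Then $|V_1|=d_2-i$ and $|V_2|=d_1-j$, so $i+j=d_1+d_2-n\ge1$. We have $i\ge0$ by construction. Also $j\ge0$, because either $T_2=\varnothing$ or $i=0$. The vertices of $V_1$ have degree at most $d_1$, and those of $V_2$ have degree at most $d_2$.

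\medskip
\noindent{\bf Claim.} $e(G)\le|V_1||V_2|+f_k-ij$.
\medskip

Suppose first that $\mu=0$. Then $B$ is independent and $|B|=d_1-s$. A vertex $y\in V_1$ with $m(y)$ non-neighbors in $B$ has at most $s+m(y)$ neighbors in $V_1$. Deleting at most $m(y)$ edges of $G[V_1]$ at each $y$ therefore leaves a graph of maximum degree at most $s$. Its matching number is at most $\mu'+|T_1|=s-i$. The number of deleted edges is at most the number of non-adjacent pairs between $V_1$ and $B$, so \eqref{stars} gives $e(G-T_2)\le|V_1||B|+f_k-si$. As $|T_2|=s-j$,
\[
e(G)\le|V_1||B|+f_k-si+|T_2|(|V_1|+i)=|V_1||V_2|+f_k-ij .
\]
The case $\mu'=0$ is symmetric.

Now let $\mu,\mu'\ge1$. Then $i,j\le s-1$, and $i+j\ge1$ forces $s\ge2$. Hence $f_k\ge s^2+1$. Put $w(x)=1$ for $x\in T$, and $w(x)=(|C|-1)/(2|C|)$ when $x$ lies in a component $C$ of $B$ or of $Y$. The total weights of $V_1$ and $V_2$ are $s-i$ and $s-j$, and
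\[
e(G)=\sum_{x\in V(G)}w(x)d(x)+\sum_{xy\in E(G)}\big(1-w(x)-w(y)\big).
\]
In the second sum, an edge meeting $T$ contributes at most $0$. An edge inside a component $C$ contributes $1/|C|$, so these edges contribute at most $\mu+\mu'$ in total. The summand is positive for every pair in $B\times Y$, and its sum over all these pairs is $\alpha(B)\alpha(Y)-\mu\mu'$. Since $\mu+\mu'-\mu\mu'\le1$, we obtain
\[
e(G)\le(s-i)d_1+(s-j)d_2+(d_1-s)(d_2-s)+1=|V_1||V_2|-ij+s^2+1 .
\]
This proves the claim.

\medskip
Finally, $|V_1||V_2|-\delta p=(\delta-|V_1|)(\delta-|V_2|)$. The two factors have sum $\sigma>0$, and they are at most $i$ and $j$, respectively. So their product is at most $ij$, and the lemma follows from the claim.
\end{proof}

\begin{lemma}\label{many}
If $|T^+|+\mu'>s$, then $e(G)\le\delta p+f_k$.
\end{lemma}

\begin{proof}
Let $\eta=|T^+|+\mu'-s\ge1$. Put $V_1=Y\cup T^+$ and $V_2=V(G)\setminus V_1$, and let $b=|V_2|$. Then $|V_1|=d_2+\eta$, and every vertex of $V_2$ has degree at most $d_2$. Write $\xi(x)=d(x)-b$. As $B\subseteq V_2$, we have $\xi(x)\le d(v)-|B|=t\le s$ for every $x$. Summing degrees and using $b=n-d_2-\eta$, we get
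\begin{equation}\label{sumdeg}
2e(G)\le bd_2+b(d_2+\eta)+\sum_{x\in V_1}\xi(x)=2d_2(n-d_2)-\eta(2d_2-b)+\sum_{x\in V_1}\xi(x).
\end{equation}

Since $\mu'\le s$, at most one component of $Y$ has more than $s+1$ vertices. Let $P$ be the union of the components with at most $s+1$ vertices, and let $M$ be the number of non-adjacent pairs in $P\times V_2$. If $x$ lies in a component $C\subseteq P$ and has $m(x)$ non-neighbors in $V_2$, then $\xi(x)\le|C|-1+d_{T^+}(x)-m(x)$. On $Y\setminus P$ we use $\xi(x)\le s$. Thus
\[
\sum_{x\in V_1}\xi(x)\le\sum_C|C|\min\{|C|-1,s\}+\sum_{z\in T^+}\big(\xi(z)+d_P(z)\big)-M,
\]
where $C$ runs over the components of $Y$.

The first sum on the right is at most $2f(\mu',s)+1$. To see this, place a clique on each component in $P$. On the large component $C$, if there is one, place a graph with $\lfloor s|C|/2\rfloor$ edges and maximum degree at most $s$. The resulting graph has matching number at most $\mu'$ and maximum degree at most $s$.

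Let $\omega$ be the least nonnegative integer such that $\xi(z)+d_P(z)\le2s+\omega$ for all $z\in T^+$. By \eqref{stars} and $|T^+|=s-\mu'+\eta$,
\[
\sum_{x\in V_1}\xi(x)\le2f_k+1+2s\eta+(s+\eta)\omega-M .
\]
Substituting into \eqref{sumdeg} gives
\begin{equation}\label{final}
2e(G)\le2d_2(n-d_2)+2f_k+1-\eta(2d_2-b-2s-\omega)-(M-s\omega).
\end{equation}

\medskip
\noindent{\bf Claim.} $\omega\le\rho$ and $M\ge s\omega$.
\medskip

We may assume $\omega>0$. Choose $z\in T^+$ with $\xi(z)+d_P(z)=2s+\omega$, take $U$ and $W$ from Lemma~\ref{meeting}, and let $h=|U\cap P|$. At most $s$ neighbors of $z$ lie outside $U\cup W$, and $W\cap P=\varnothing$. So $d_P(z)\le h+s$, and
\[
\omega\le\xi(z)-s+h\le h\le\rho .
\]
Put $Z=b-\rho$. Then
\[
|W|\ge d(z)-s-\rho=Z+\xi(z)-s\ge Z-(h-\omega).
\]
By \eqref{rho} and Lemma~\ref{parameters},
\[
Z\ge|B|-\rho\ge p-2(\beta+\mu)>\frac{\delta}{2}>\max\{s,\rho\}.
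\]
There is no edge between $U\cap P$ and $W\subseteq V_2$. Hence
\[
M\ge h\big(Z-(h-\omega)\big)=\omega Z+(h-\omega)(Z-h)\ge s\omega ,
\]
which proves the claim.

\medskip
We have $d_2\ge\delta+\gamma$ and $b\le p<\delta$, so Lemma~\ref{parameters} gives $2d_2-b-2s>\ell+2\gamma>\rho\ge\omega$. Thus \eqref{final} implies $2e(G)\le2d_2(n-d_2)+2f_k+1$. Since $e(G)$ is an integer and $d_2\ge\delta>n/2$, we conclude that $e(G)\le d_2(n-d_2)+f_k\le\delta p+f_k$.
\end{proof}

One of Lemmas~\ref{few} and \ref{many} applies, and it contradicts \eqref{excess}. This proves Theorem~\ref{mindeg}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma~\ref{lower}, only the upper bound is needed. We use induction on $n\ge2k$. Let $G$ be an $F_k$-free graph of order $n$. The quadratic $\varphi_n$ has its real maximum at $n/2+s/4$.

Suppose that $n/2+s/4\le a_0+1/2$; this includes the case $n=2k$. Then the maximum of $\varphi_n$ on $\{0,\ldots,n\}$ is attained at some $a\le a_0$. So $\lfloor\max_a\varphi_n(a)\rfloor\le g_k(n)$, and Lemma~\ref{discharge} gives the result.

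Otherwise $(n-1)/2+s/4>a_0$. Then both $\varphi_{n-1}$ and $\varphi_n$ increase on $[0,a_0]$, so the maxima defining $g_k(n-1)$ and $g_k(n)$ are attained with $a\ge a_0$. Writing $m=\max\{a_0,\lfloor n/2\rfloor\}$, we have
\[
g_k(n-1)=m(n-1-m)+f_k,\qquad g_k(n)=m(n-m)+f_k .
\]
Moreover $n-1>2a_0-s/2>3k-1$, so the induction hypothesis and Lemma~\ref{lower} give $\ex(n-1,F_k)=g_k(n-1)$. If some vertex has degree at most $m$, deleting it shows that $e(G)\le g_k(n-1)+m=g_k(n)$. If not, Theorem~\ref{mindeg} applies with $\delta=m+1$. As $2m+1\ge n$, it yields
\[
e(G)\le(m+1)(n-m-1)+f_k\le m(n-m)+f_k=g_k(n).
\]
This completes the induction. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Note that $n_k=2a_0-1$. All orders in the statement are at least $3k-1$, so $\ex(n,F_k)=g_k(n)$ for them. If $n\ge n_k$, then $\lceil n/2\rceil\ge a_0$, and hence $g_k(n)=\lfloor n^2/4\rfloor+f_k$. If $n=n_k-1$, then $a(n-a)=\lfloor n^2/4\rfloor$ only for $a=a_0-1$, and $\lfloor(a_0-1)s/2\rfloor<f_k$ when $k\ge3$. \qed

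\section{Proof of Theorem \ref{spectral}}

Denote the asserted bound by $\Lambda$, so that $\Lambda(\Lambda-s)=\lfloor n^2/4\rfloor$. From $n\ge10k/3$ we get $(2s+1)(s+1)<\lfloor n^2/4\rfloor$ and $s/n\le 3/10$. Therefore
\begin{equation}\label{Lambda}
2s+1<\Lambda\le\frac{n+s}{2}+\frac{s^2}{4n}\le\frac n2+\frac{23s}{40}.
\end{equation}
Suppose that $\lambda=\lambda(G)\ge\Lambda$. Take a nonnegative eigenvector $\mathbf{x}$ for $\lambda$ whose largest entry is $\mathbf{x}_z=1$. Then $d=d(z)\ge\lambda$, so $d\ge2s+2$. Take $\tau$ and $R$ from Lemma~\ref{low}, and put $c=|R|$ and $q=n-d+\tau$. Each $y\in R$ has $\lambda\mathbf{x}_y\le d(y)\le q$. Hence
\begin{equation}\label{eigen}
\lambda=\sum_{y\in N(z)}\mathbf{x}_y\le d-c+\frac{cq}{\lambda}.
\end{equation}

Assume first that $\tau<s$, and let $j=k-\tau\in[2,k]$. Then $d-c=s+j<\Lambda$ and $c+q=n+1-2j$. By \eqref{eigen},
\[
\frac{n^2-1}{4}-j\Lambda\le\Lambda(\Lambda-s-j)\le\lambda(\lambda-s-j)\le\frac{(n+1-2j)^2}{4}.
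\]
In view of \eqref{Lambda}, this implies
\[
\Psi(j):=\frac{(j-1)n}{2}-j(j-1)-\frac12-\frac{23js}{40}\le0 .
\]
But $\Psi$ is concave, and for $k\ge3$ we have $\Psi(2)\ge\frac{31s}{60}-\frac56>0$ and $\Psi(k)\ge\frac{11ks}{120}-\frac12>0$. This is a contradiction.

So $\tau=s$, which means that $d-c=s$ and $c+q=n$. Now \eqref{eigen} gives $\lambda(\lambda-s)\le cq\le\lfloor n^2/4\rfloor$. Thus $\lambda=\Lambda$, and equality holds in all these estimates. In particular $|c-q|\le1$, each $y\in R$ has degree $q$, and all neighbors of $y$ have entry $1$. Since $q(q-s)<cq=\Lambda(\Lambda-s)$, we have $\mathbf{x}_y=q/\Lambda<1$. Hence $R$ is independent, and it is completely joined to the remaining $q$ vertices, all of which have entry $1$. By the eigenvalue equation, each of these has $\Lambda-cq/\Lambda=s$ neighbors outside $R$. They form the neighborhood of a vertex of $R$, so they induce a graph with matching number at most $s$.

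Conversely, a join of this form has a positive eigenvector, constant on each side, with eigenvalue $\Lambda$. If $k$ is odd and $n\le4k+1$, the construction in Lemma~\ref{lower} with $a=\lfloor n/2\rfloor\le 2k$ is such a join. \qed

\section{Concluding remarks}

Theorems~\ref{main} and \ref{spectral} let us compare the two extremal problems near $n=4k$. Let $k\ge7$ be odd. If $n\in\{4k,4k+1\}$, the regular side of a graph attaining $\ex_{sp}(n,F_k)$ has at least $2k$ vertices, and so at least $f_k$ edges. Every such graph therefore belongs to $\mathrm{Ex}(n,F_k)$. If $10k/3\le n\le4k-2$, none of them does. Indeed, such a graph has $\varphi_n(a)$ edges for some $a\le\lceil n/2\rceil<a_0$, and $\varphi_n(a+1)-\varphi_n(a)=n-2a-1+s/2>0$.

We have determined $\ex(n,F_k)$ and given a graph attaining it for every $n$, but we have not listed all members of $\mathrm{Ex}(n,F_k)$.

Our proof is also specific to triangles. For $F_{k,r}$ with $r\ge4$, the neighborhoods contain no $k$ disjoint copies of $K_{r-1}$, and the Tutte--Berge formula no longer describes them. The construction in \cite{CGPW} is available once the parts of the Tur\'an graph have $2k$ vertices, which suggests the following extension of Corollary~\ref{cor}.

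\medskip
\noindent{\bf Problem.}
{\it Let $k\ge1$ and $r\ge4$. Is $\ex(n,F_{k,r})=\ex(n,K_r)+f_k$ for every $n\ge2k(r-1)$?}

\begin{thebibliography}{99}

\bibitem{AHS}
H.L. Abbott, D. Hanson, N. Sauer, Intersection theorems for systems of sets, J. Combin. Theory Ser. A, 12 (1972) 381--389.

\bibitem{ABHP}
P. Allen, J. B\"ottcher, J. Hladk\'y, D. Piguet, A density Corr\'adi--Hajnal theorem, Canad. J. Math., 67 (2015) 721--758.

\bibitem{CGPW}
G. Chen, R.J. Gould, F. Pfender, B. Wei, Extremal graphs for intersecting cliques, J. Combin. Theory Ser. B, 89 (2003) 159--171.

\bibitem{CYZ}
G. Chen, X. Yu, Y. Zhao, Improved bounds on the Ramsey number of fans, European J. Combin., 96 (2021) 103347.

\bibitem{CH}
V. Chv\'atal, D. Hanson, Degrees and matchings, J. Combin. Theory Ser. B, 20 (1976) 128--138.

\bibitem{CFTZ}
S. Cioab\u{a}, L. Feng, M. Tait, X.-D. Zhang, The maximum spectral radius of graphs without friendship subgraphs, Electron. J. Combin., 27 (4) (2020) P4.22.

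\bibitem{DW}
L. DeBiasio, T. Wimbish, On the Ramsey numbers of fans and stars, preprint.

\bibitem{DKLNTW}
D.N. Desai, L. Kang, Y. Li, Z. Ni, M. Tait, J. Wang, Spectral extremal graphs for intersecting cliques, Linear Algebra Appl., 644 (2022) 234--258.

\bibitem{EFGG}
P. Erd\H{o}s, Z. F\"uredi, R.J. Gould, D.S. Gunderson, Extremal graphs for intersecting triangles, J. Combin. Theory Ser. B, 64 (1995) 89--100.

\bibitem{EG}
P. Erd\H{o}s, T. Gallai, On maximal paths and circuits of graphs, Acta Math. Acad. Sci. Hungar., 10 (1959) 337--356.

\bibitem{KPZ}
A. Kostochka, D. Peng, L. Zhang, Tur\'an number of four vertex-disjoint cliques, arXiv:2511.05401, 2025.

\bibitem{LP}
L. Lov\'asz, M.D. Plummer, Matching Theory, North-Holland, Amsterdam, 1986.

\bibitem{Turan}
P. Tur\'an, On an extremal problem in graph theory (in Hungarian), Mat. Fiz. Lapok, 48 (1941) 436--452.

\bibitem{WKX}
J. Wang, L. Kang, Y. Xue, On a conjecture of spectral extremal problems, J. Combin. Theory Ser. B, 159 (2023) 20--41.

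\bibitem{ZLX}
M. Zhai, R. Liu, J. Xue, A unique characterization of spectral extrema for friendship graphs, Electron. J. Combin., 29 (3) (2022) P3.32.

\end{thebibliography}
\end{document}
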